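\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lhat}{\hat{\lambda}}
\newcommand{\lex}{\hat{\lambda}^{\mathrm{ex}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Rloo}{\widehat{R}^{\mathrm{loo}}}
\newcommand{\ind}[1]{\mathbf{1}\left\{#1\right\}}

\title{\vspace{-1cm}Conformal Risk Control without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the monotonicity hypothesis from the conformal risk control theorem.
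A randomized algorithm, identical to the original one on monotone losses, controls the expectation of a general bounded loss in finite samples.
It needs no stability assumption and no correction for the size of the parameter set.
The algorithm is tight up to $(1+\kappa)B/(n+1)$, where $B$ bounds the loss and $\kappa$ measures its non-monotonicity, and this constant is sharp.
The case $\kappa=0$ answers the open question about the factor of two in the original lower bound.
Finally, given a parameter that always has loss $0$ and one that always has loss $B$, we turn any symmetric algorithm on any parameter space into one whose risk equals the target exactly.
The algorithm is overruled with a probability governed by its leave-one-out error, which need not be known.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A trained model is usually deployed through a post-processing rule $\C_\lambda$, and the parameter $\lambda$ must be tuned on calibration data $\{(X_i,Y_i)\}_{i=1}^n$.
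Angelopoulos, Bates, Fisch, Lei, and Schuster~\cite{crc} showed how to choose $\lhat$ so that, on an exchangeable test point,
\begin{equation}
\label{eq:goal}
\E\Big[\ell\big(\C_{\lhat}(X_{n+1}),Y_{n+1}\big)\Big]\le\alpha .
\end{equation}
Their method, \emph{conformal risk control}, gives up only $\mathcal{O}(1/n)$ of the allowed risk.
It requires the loss of every data point to be non-increasing in $\lambda$, and otherwise its risk can be arbitrarily close to the largest possible value.

Many losses fail this requirement.
In multilabel classification, for example, let $\C_\lambda(x)$ contain the labels whose scores exceed $\lambda$, and let the loss be the fraction of reported labels that are wrong.
This fraction tends to fall as $\lambda$ grows, but it can rise when a correct label leaves the set.
The known finite-sample remedies calibrate a larger loss, rely on a bound for a stability or Lipschitz constant, or lower the target by an amount of order $\sqrt{\log(m)/n}$ on a grid of $m$ parameters.

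This paper shows that~\eqref{eq:goal} can be achieved for non-monotone losses with the same $\mathcal{O}(1/n)$ correction as for monotone ones.

\subsection{Algorithm and preview of main results}
\label{sec:algorithm}

Let $\Lambda\subset\mathbb{R}$ be compact, such as a finite grid or an interval, with extreme points $\lmin$ and $\lmax$.
Let $L_1,\dots,L_{n+1}:\Lambda\to(-\infty,B]$ be exchangeable, right-continuous random functions, and let $\alpha<B<\infty$.
The case to keep in mind is $L_i(\lambda)=\ell(\C_\lambda(X_i),Y_i)$.
The algorithm has two steps.

The first step is to \emph{round} each loss, either up to $B$ or down to the non-increasing function
\[
M_i(\lambda)=\max\Big\{L_i(\lmax),\ \inf_{u\le\lambda}L_i(u)\Big\}.
\]
Draw $U_1,U_2,\dots$ uniformly from $(0,1)$, independently of each other and of the data, and set
\begin{equation}
\label{eq:round}
\Lt_i(\lambda)=
\begin{cases}
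B & \text{if } L_i(\lambda)>M_i(\lambda)+U_i\big(B-M_i(\lambda)\big),\\
M_i(\lambda) & \text{otherwise.}
\end{cases}
\end{equation}
A non-increasing loss is left unchanged.
If $L_i$ is smallest at $\lmax$, then $\Lt_i$ is unbiased for $L_i$.

The second step is to \emph{scan} downward from $\lmax$.
Call an interval $[u,v]$ \emph{passable} if
\begin{equation}
\label{eq:passable}
\sum_{i=1}^n\ \sup_{\lambda\in[u,v]\cap\Lambda}\Lt_i(\lambda)\ \le\ (n+1)\alpha-B .
\end{equation}
Call $\lambda$ \emph{reachable} if there is a chain $\lambda=u_0<\dots<u_k=\lmax$, with $k\ge0$, all of whose links $[u_{l-1},u_l]$ are passable.\footnote{To make everything measurable, we take the points of a chain from a fixed countable set $\Lambda_0\subseteq\Lambda$ such that every point of $\Lambda\setminus\Lambda_0$ is a limit from the right of points of $\Lambda_0$. On a grid, $\Lambda_0=\Lambda$. On an interval, the endpoints and the rational points will do.}
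The output is
\begin{equation}
\label{eq:lhat}
\lhat=\inf\{\lambda:\lambda\text{ is reachable}\}.
\end{equation}
On a grid $\lambda_1<\dots<\lambda_m$, one simply keeps stepping from $\lambda_{k+1}$ to $\lambda_k$ as long as
\[
\sum_{i=1}^n\max\big\{\Lt_i(\lambda_k),\Lt_i(\lambda_{k+1})\big\}+B\le(n+1)\alpha ,
\]
which takes $\mathcal{O}(nm)$ time.

Our main result, Theorem~\ref{thm:upper}, is that $\E[L_{n+1}(\lhat)]\le\alpha$ whenever $L_i(\lmax)\le\alpha$.
This is the guarantee of~\cite[Theorem~1]{crc} with monotonicity deleted from the hypotheses.
For i.i.d.\ losses, Theorem~\ref{thm:lower} adds the lower bound
\[
\E\big[L_{n+1}(\lhat)\big]\ge\alpha-\frac{(1+\kappa)B}{n+1},
\]
where $\kappa$ bounds the expected rise of a loss relative to the fall of the risk.
The algorithm does not use $\kappa$, and $\kappa=0$ for monotone losses.

The dependence on $\kappa$ cannot be removed for this algorithm, but a second procedure removes it.
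Given two parameters with constant losses $0$ and $B$, Theorem~\ref{thm:exact} achieves risk \emph{exactly} $\alpha$ for all exchangeable losses in $[0,B]$.
It applies to any parameter space and stays close to an algorithm of the user's choice.

\subsection{Related work}

Conformal risk control~\cite{crc} generalizes split conformal prediction~\cite{vovk2005,lei2018}.
Its authors offer two ways to handle non-monotone losses.
Replacing each loss by its monotone majorant is valid, but it calibrates a different risk, and the gap does not shrink with $n$.
Replacing the empirical risk by its monotone majorant is asymptotically valid.
The latter method is a scan from $\lmax$, and it is the closest precursor of~\eqref{eq:lhat}.
Prinster et al.~\cite{prinster} showed that it can fail in finite samples.
They bound its excess risk by the product of a Lipschitz constant and a stability constant, and restore validity at a more conservative level when the Lipschitz constant is known.

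Two other recent papers study rules such as the smallest empirically feasible parameter.
Angelopoulos~\cite{nonmono} proves that an algorithm with leave-one-out instability $\beta$ has risk at most $\alpha+\beta$, on any parameter space, and suggests estimating $\beta$ by the bootstrap.
Aldirawi, Li, and Guo~\cite{aldirawi} bound the excess risk by $\mathcal{O}(\sqrt{\log(m)/n})$ for i.i.d.\ losses on a grid, and show that this rate is sharp for the original selection rule.
In both cases one reaches level $\alpha$ by subtracting a known bound on the excess.
Theorems~\ref{thm:upper} and~\ref{thm:exact} have no excess term, and regularity affects only their efficiency.

For monotone losses,~\cite{crc} proves the lower bound $\alpha-2B/(n+1)$ and asks whether the $2$ is needed.
The same two error terms remain in the group-conditional bound of~\cite{group}.
Bai and Ramdas~\cite{bai} recover unused risk when the family of monotone losses is known, and obtain admissible rules for convex losses.

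Several of our tools are borrowed.
Scanning from a safe parameter underlies high-probability risk control~\cite{rcps,ltt}.
Unbiased rounding is a familiar device for bounded rewards~\cite{agrawal} and for e-values~\cite{xu}; our contribution is to round toward the monotone minorant and to show that this validates the scan.
The proof of Theorem~\ref{thm:upper} compares with a full-sample threshold, as in~\cite{crc}.
Theorem~\ref{thm:exact} uses Vovk's argument for the independence of online conformal errors~\cite{vovk2002}, the feedback idea of online risk control~\cite{gibbs,feldman}, and online-to-batch conversion~\cite{cesa}.

\section{Theory}
\label{sec:theory}

We prove Theorem~\ref{thm:upper} in the text and leave the other proofs to Appendix~\ref{app:proofs}.
Write $N=n+1$ and $[N]=\{1,\dots,N\}$.
For $I\subseteq[N]$ and $t\in\mathbb{R}$, let $\tau(I,t)$ be the output of the scan when the sum in~\eqref{eq:passable} runs over $I$ and the right-hand side is $t$.
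Thus $\lhat=\tau([n],N\alpha-B)$.

\subsection{Risk control}

We need three elementary facts about the rounded losses.

\begin{lemma}
\label{lem:round}
For each $i$ and each $\lambda\in\Lambda$:
\begin{enumerate}
\item[(a)] $M_i$ is non-increasing, $M_i\le\Lt_i\le B$, and $\Lt_i(\lmax)=L_i(\lmax)$;
\item[(b)] $\E[\Lt_i(\lambda)\mid L_i]=\max\{L_i(\lambda),L_i(\lmax)\}$;
\item[(c)] $\Lt_i(\lambda)\le\liminf_k\Lt_i(u_k)$ whenever $u_k\downarrow\lambda$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:upper}
Let $L_1,\dots,L_{n+1}$ be exchangeable and right-continuous, with $L_i(\lmax)\le\alpha$ and $\sup_\lambda L_i(\lambda)\le B$ almost surely.
Then the parameter in~\eqref{eq:lhat} satisfies
\[
\E\big[L_{n+1}(\lhat)\big]\le\alpha .
\]
\end{theorem}

The idea is that the scan reserves a loss of $B$ for the test point.
If the rounded test loss at $\lhat$ really is $B$, then seeing the test point would not have moved $\lhat$.
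If it is not $B$, then it lies on the monotone curve $M_{n+1}$, where the usual argument applies.

\begin{proof}
Define the full-sample and leave-one-out outputs
\[
\sigma=\tau([N],N\alpha),\qquad \tau_i=\tau\big([N]\setminus\{i\},N\alpha-B\big).
\]
Since $\Lt_i\le B$, every link that is passable for the $i$th leave-one-out scan is passable for the full scan.
Hence $\sigma\le\tau_i$.
We claim that
\begin{equation}
\label{eq:compare}
\Lt_i(\tau_i)\le\Lt_i(\sigma)\qquad\text{for every }i\in[N].
\end{equation}
If $\Lt_i(\tau_i)<B$, then $\Lt_i(\tau_i)=M_i(\tau_i)\le M_i(\sigma)\le\Lt_i(\sigma)$.
It therefore suffices to show that $\Lt_i(\tau_i)=B$ forces $\sigma=\tau_i$.

Suppose instead that $\Lt_i(\tau_i)=B$ and $\sigma<\tau_i$.
Then some chain that is passable for the full scan starts below $\tau_i$.
One or two of its links contain $\tau_i$; let $[u,v]$ be their union.
The supremum of $\Lt_i$ on each of these links is $B$, so they are also passable for the $i$th leave-one-out scan.
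We have $u<\tau_i$, and either $v>\tau_i$ or $v=\tau_i=\lmax$.
In both cases some $v'\in[\tau_i,v]$ is reachable for the leave-one-out scan.
Subintervals of passable links are passable, so cutting our links at $v'$ extends the chain of $v'$ down to $u$.
Then $u$ is reachable for the leave-one-out scan, which contradicts $u<\tau_i$.
This proves~\eqref{eq:compare}.

Every $\lambda$ that is reachable for the full scan satisfies $\sum_{i}\Lt_i(\lambda)\le N\alpha$.
For $\lambda=\lmax$ this follows from Lemma~\ref{lem:round}(a), and any other reachable point lies in a passable link.
By Lemma~\ref{lem:round}(c), the inequality also holds at the infimum $\sigma$.
With~\eqref{eq:compare}, we obtain
\begin{equation}
\label{eq:loo}
\sum_{i=1}^N\Lt_i(\tau_i)\le N\alpha\qquad\text{almost surely.}
\end{equation}
Finally, $\lhat=\tau_N$, and $U_N$ is independent of $(L_N,\tau_N)$.
Lemma~\ref{lem:round}(b) and the exchangeability of the pairs $(L_i,U_i)$ give
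\[
\E\big[L_N(\lhat)\big]\le\E\big[\Lt_N(\tau_N)\big]=\frac1N\sum_{i=1}^N\E\big[\Lt_i(\tau_i)\big]\le\alpha. \qedhere
\]
\end{proof}

\subsection{A risk lower bound}

We now ask how much of the allowed risk the scan uses.
In this subsection $\Lambda$ is an interval, the $L_i$ are i.i.d.\ with risk $R(\lambda)=\E[L_i(\lambda)]$, and
\begin{equation}
\label{eq:safest}
0\le L_i(\lmax)\le L_i(\lambda)\le B\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
This covers all nonnegative losses that are monotone or that vanish at $\lmax$.
We measure non-monotonicity by the \emph{rise} of a loss on an interval,
\[
\omega_i(a,b)=\sup_{a\le v\le u\le b}\big\{L_i(u)-L_i(v)\big\},
\]
which is zero exactly when $L_i$ is non-increasing on $[a,b]$.

\begin{theorem}
\label{thm:lower}
Let the $L_i$ be i.i.d.\ right-continuous functions satisfying~\eqref{eq:safest} and $L_i(\lmin)\ge\alpha$, and let $R$ be continuous.
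Suppose that $\kappa,\eta\ge0$ satisfy
\begin{equation}
\label{eq:kappa}
\E[\omega_i(a,b)]\le\kappa\big(R(a)-R(b)\big)+\eta
\end{equation}
for all $a\le b$ in $\Lambda$. Then
\[
\E\big[L_{n+1}(\lhat)\big]\ge\alpha-\frac{(1+\kappa)B}{n+1}-\eta .
\]
\end{theorem}

Some condition at $\lmin$ is needed for any lower bound, as the example $L_i\equiv0$ shows; one is implicit in~\cite[Theorem~2]{crc}.
The constant $1+\kappa$ cannot be lowered for any value of $\kappa$.

\begin{prop}
\label{prop:sharp}
For every $\kappa\ge0$ there are a loss distribution and levels $\alpha_n\to1/2$ that satisfy the hypotheses of Theorem~\ref{thm:lower} with $B=1$ and $\eta=0$, and for which
$(n+1)\big(\alpha_n-\E[L_{n+1}(\lhat)]\big)\to1+\kappa$.
\end{prop}

When $\eta=0$, condition~\eqref{eq:kappa} forces the risk to be monotone, though not the losses.
It is enough, however, to impose it near the point where the risk first crosses $\alpha$.

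\begin{cor}
\label{cor:local}
Let the $L_i$ be i.i.d.\ right-continuous functions that satisfy~\eqref{eq:safest} and are almost surely continuous at each fixed $\lambda$.
Suppose that $[\lambda^*-\delta,\lambda^*+\delta]\subseteq\Lambda$ with $\delta>0$, that $R<\alpha$ on $(\lambda^*,\lmax]$, and that $R>\alpha$ on $[\lambda^*-\delta,\lambda^*)$.
If~\eqref{eq:kappa} holds with $\eta=0$ for all $a\le b$ in $[\lambda^*-\delta,\lambda^*+\delta]$, then $\lhat\to\lambda^*$ in probability and
\[
\E\big[L_{n+1}(\lhat)\big]\ge\alpha-\frac{(1+\kappa)B}{n+1}-Ce^{-cn},
\]
where $C,c>0$ do not depend on $n$.
\end{cor}

\subsection{The scan reduces to conformal risk control}

Suppose that the calibration losses are non-increasing.
Then $\Lt_i=M_i=L_i$, and each supremum in~\eqref{eq:passable} is attained at the left end of the link.
A point $\lambda\in\Lambda_0\setminus\{\lmax\}$ is therefore reachable if and only if $\sum_{i\le n}L_i(\lambda)+B\le N\alpha$.
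By right-continuity,
\[
\lhat=\inf\Big\{\lambda\in\Lambda:\ \frac{1}{n+1}\sum_{i=1}^nL_i(\lambda)+\frac{B}{n+1}\le\alpha\Big\},
\]
with $\lhat=\lmax$ if the set is empty.
This is the algorithm of~\cite{crc}.

For monotone losses,~\eqref{eq:kappa} holds with $\kappa=\eta=0$.
The assumption of~\cite[Theorem~2]{crc}, that a jump at any fixed point has probability zero, makes $R$ continuous.
Theorem~\ref{thm:lower} then shows that the original algorithm satisfies
\[
\E\big[L_{n+1}(\lhat)\big]\ge\alpha-\frac{B}{n+1},
\]
so the factor of two is unnecessary.
The new constant is optimal for every $n$, because split conformal prediction with continuous scores has miscoverage $\lfloor(n+1)\alpha\rfloor/(n+1)$.

\subsection{Why the losses are rounded}

The first part of the next result shows that the rounding cannot be skipped.
It quantifies a failure first observed in~\cite{prinster}, and the example applies equally to the monotonized empirical risk of~\cite[Appendix~A]{crc}.
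The second part concerns the floor $L_i(\lmax)$ in the definition of $M_i$.
The floor keeps the scan at $\lmax$ when $L_i(\lmax)=\alpha$ for all $i$, however small the losses are elsewhere, and every valid rule must do the same.

\begin{prop}
\label{prop:needed}
Let $B=1$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for all large $n$, the scan with $L_i$ in place of $\Lt_i$ has risk at least $\alpha+c/\sqrt n$ for some i.i.d.\ continuous losses in $[0,1]$ with $L_i(\lmax)=0$.
\item[(b)] Let $\Lambda$ be finite. Suppose that a possibly randomized rule has risk at most $\alpha$ for all i.i.d.\ losses in $[0,1]$ with $L_i(\lmax)\le\alpha$. Then it almost surely returns $\lmax$ on every sample with $L_1(\lmax)=\dots=L_n(\lmax)=\alpha$.
\end{enumerate}
\end{prop}

\section{Examples}
\label{sec:examples}

In each example below, risk control follows from Theorem~\ref{thm:upper} under exchangeability.
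The regularity conditions, along with independence, are used only for the lower bounds.

\subsection{Coverage of non-nested prediction sets}

Let $\C_1,\dots,\C_m$ be arbitrary set-valued predictors, where $\C_m$ always returns the whole label space.
The miscoverage loss is binary, so rounding does not change it and the algorithm is deterministic.
It starts from $\C_m$, and steps from $\C_{k+1}$ to $\C_k$ as long as
\[
\#\big\{i\le n:\ Y_i\notin\C_k(X_i)\cap\C_{k+1}(X_i)\big\}\le(n+1)\alpha-1 .
\]
The selected predictor has coverage at least $1-\alpha$, whatever the number of candidates.

\subsection{False discovery rate in multilabel classification}

Given scores $f(x)\in[0,1]^d$ and a set $Y_i$ of true labels, take $\Lambda=[0,1]$ and
\[
L_i(\lambda)=\frac{|\C_\lambda(X_i)\setminus Y_i|}{\max\{1,|\C_\lambda(X_i)|\}},\qquad \C_\lambda(x)=\{k:f(x)_k>\lambda\}.
\]
This loss is right-continuous and vanishes at $\lambda=1$, so the scan controls the false discovery rate.
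When the top label is wrong, the monotone majorant of $L_i$ equals $1$ at every threshold below the top score.
The rounded loss, in contrast, is unbiased at every threshold.

If each score has density at most $\phi$, then $\E[\omega_i(a,b)]\le d\phi(b-a)$, since the loss changes only when $\lambda$ passes a score.
Suppose that the risk first crosses $\alpha$ at an interior point, near which $R(a)-R(b)\ge\mu(b-a)$ for $a\le b$ and some $\mu>0$.
Corollary~\ref{cor:local} then applies with $\kappa=d\phi/\mu$, and the false discovery rate is $\alpha-\mathcal{O}(1/n)$.

\subsection{Lipschitz losses and interpolated grids}

Consider $G$-Lipschitz losses that satisfy~\eqref{eq:safest} and $L_i(\lmax)\le\alpha$, with the same crossing condition.
Then $\kappa=G/\mu$ is allowed in Corollary~\ref{cor:local}.
Under a comparable condition on the empirical risk, the term $G/(\mu(n+1))$ appears in~\cite{nonmono} as an excess above $\alpha$.
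Here it appears below $\alpha$, and the guarantee survives if the condition is false.
If the losses are convex, Jensen's inequality shows that the deterministic choice $\E[\lhat\mid L_1,\dots,L_n]$ also controls the risk.

Losses on a grid can be made Lipschitz by linear interpolation.
A point between two grid values is then deployed by choosing one of the two at random, with the interpolation weights as probabilities.
If $R$ is strictly decreasing on the grid, then bounding the rise by the integral of the positive part of $L_i'$ gives~\eqref{eq:kappa} with $\eta=0$ and
\[
\kappa=\max_k\frac{\E\big[(L_i(\lambda_{k+1})-L_i(\lambda_k))_+\big]}{R(\lambda_k)-R(\lambda_{k+1})}.
\]

\section{Extensions}
\label{sec:extensions}

\subsection{Exact risk control for any algorithm}
\label{sec:exact}

The scan uses a scalar parameter, stops at the first crossing of $\alpha$, and leaves some risk unused.
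We now lift all three restrictions.
Let $\Lambda$ be any measurable space.
Let the data be exchangeable, with losses $L_i:\Lambda\to[0,1]$ after rescaling, and let $\alpha\in(0,1)$.
Assume that there are two parameters, still called $\lmax$ and $\lmin$, with
\begin{equation}
\label{eq:endpoints}
L_i(\lmax)=0,\qquad L_i(\lmin)=1 .
\end{equation}
For the false negative rate, these are the full set and the empty set.
A coin flip between them already has risk $\alpha$, so the task is to be exact while almost always following a useful algorithm.

Let $\A$ be any measurable map from multisets of data points to $\Lambda$.
For instance, $\A$ could minimize the average set size subject to an empirical risk of at most $\alpha$.
Write $D_j$ for the multiset of the first $j$ points and $D_j^{-i}$ for $D_j$ without the $i$th point.
The leave-one-out risk of $\A$ is
\[
\Rloo_j=\frac1j\sum_{i=1}^jL_i\big(\A(D_j^{-i})\big).
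\]
Fix an integer $K\ge1$, set
\[
\gamma=\min\{\alpha,1-\alpha\},\qquad s=\lceil 3K/\gamma\rceil,\qquad r=Ks,
\]
and assume $r<n$.
Divide the indices $n-r+1,\dots,n$ into $K$ consecutive blocks of length $s$, and let $w_j=2^{-b}/s$ for $j$ in the $b$th block.
Independently of everything else, draw $T$ with $\P(T=j)=w_j$ for these indices and $\P(T=N)=2^{-K}$.

\begin{theorem}
\label{thm:exact}
For every $\A$ and all exchangeable data satisfying~\eqref{eq:endpoints}, the parameter $\lex$ constructed below from the calibration data satisfies
\[
\E\big[L_{n+1}(\lex)\big]=\alpha
\qquad\text{and}\qquad
\P\big(\lex\ne\A(D_{T-1})\big)\le\frac{13\beta}{\gamma}+3\cdot2^{-K},
\]
where $\beta=\E|\Rloo_T-\alpha|$.
If only $\lmax$ is available, a variant has risk at most $\alpha$ and satisfies the same probability bound with $\beta=\E[(\Rloo_T-\alpha)_+]$.
\end{theorem}

The procedure runs $\A$ online over the last $r$ calibration points.
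It compares each loss with a closely coupled variable whose mean is exactly $\alpha$, and overrules $\A$ only to repay the accumulated difference.
In the following steps, $j$ ranges over $n-r+1,\dots,n$.
\begin{enumerate}
\item Let $y_j=L_j(\A(D_{j-1}))$ and
\[
y_j^*=\begin{cases}\alpha y_j/\Rloo_j&\text{if }\Rloo_j\ge\alpha,\\[2pt]
1-(1-\alpha)(1-y_j)/(1-\Rloo_j)&\text{otherwise.}\end{cases}
\]
With independent uniform variables $V_j$ on $(0,1)$, set $S_j=\ind{V_j<y_j}$ and $S_j^*=\ind{V_j<y_j^*}$.
\item Call a block \emph{balanced} if its values $S^*_j$ include at least $K$ ones and at least $K$ zeros.
Let $J$ be the last index of the first unbalanced block, or $J=n$ if all blocks are balanced.
\item Starting from $Q_{n-r}=0$, compute for $j\le J$
\[
p_j=\min\Big\{1,\frac{|Q_{j-1}|}{Kw_j}\Big\},\qquad e_j=\ind{Q_{j-1}<0},\qquad
Q_j=Q_{j-1}+w_j\big((1-p_j)S_j+p_je_j-S_j^*\big).
\]
\item If $T\le J$, return $\A(D_{T-1})$ with probability $1-p_T$, and otherwise return the parameter in~\eqref{eq:endpoints} whose loss is $e_T$.
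If $T>J$, return $\lmin$ with probability $\alpha-Q_J/(sw_J)$, and otherwise return $\lmax$.
\end{enumerate}
The proof shows that the last probability lies in $[0,1]$.

For fixed $\alpha$ and $K=\lceil\log_2n\rceil$, the algorithm sees all but $\mathcal{O}(\log^2n)$ calibration points and is overruled with probability $\mathcal{O}(\beta+1/n)$.
Linear dependence on $\beta$ is the best possible in general.
Indeed, $\A(D_{T-1})$ has risk $\E[\Rloo_T]$, so any rule with risk $\alpha$ must differ from it with probability at least $|\E[\Rloo_T]-\alpha|$.
This equals $\beta$ whenever $\Rloo_T-\alpha$ has constant sign.

Two choices of $\A$ deserve mention.
First, if $\A$ always has empirical risk at most $\alpha$, then exchangeability gives
\[
\E\big[(\Rloo_j-\alpha)_+\big]\le\E\Big[\big(L_j(\A(D_{j-1}))-L_j(\A(D_j))\big)_+\Big].
\]
If the empirical risk always equals $\alpha$, the same holds with absolute values.
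The right-hand side is the leave-one-out instability of~\cite{nonmono}, except that the positive part is taken inside the expectation.
The procedure pays this quantity without needing a bound on it.

Second, suppose that~\eqref{eq:endpoints} and the hypotheses of Theorem~\ref{thm:lower} hold, with $B=1$ and $\eta=0$.
Apply Theorem~\ref{thm:exact} to the rounded losses, with $\A$ equal to the scan.
The risk for the original losses is also exactly $\alpha$, by Lemma~\ref{lem:round}(b).
Inequality~\eqref{eq:loo} gives $\Rloo_j\le\alpha$, and then Theorem~\ref{thm:lower} gives $\beta\le(1+\kappa)/(n-r+1)$.
The scan is thus made exact by overruling it with probability $\mathcal{O}((1+\kappa)/n)$.

\subsection{Risk control under covariate shift}

The weighted guarantees of~\cite{tibshirani} and~\cite[Section~4.1]{crc} also hold without monotonicity.
Return to the parameter sets of Section~\ref{sec:algorithm}.
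Let the calibration points be i.i.d., and let the independent test point have known density $w(x)$ with respect to their law.
Replace~\eqref{eq:passable} by
\[
\sum_{i=1}^nw(X_i)\sup_{\lambda\in[u,v]\cap\Lambda}\Lt_i(\lambda)+w(X_{n+1})B\le\alpha\sum_{i=1}^{n+1}w(X_i).
\]

\begin{prop}
\label{prop:shift}
If the losses are right-continuous, take values in $[0,B]$, and satisfy $L_i(\lmax)\le\alpha$, then the weighted scan has risk at most $\alpha$ at the test point.
\end{prop}

\section{Conclusion}

Finite-sample risk control with an $\mathcal{O}(1/n)$ correction does not require a monotone loss.
Given two parameters with constant extreme losses, the risk can even be made exact, for any algorithm and any parameter space.
Both procedures use randomization, and rounding can make $\lhat$ more variable.
We have not determined how much of this extra variability is necessary, and we have not evaluated the procedures on data.

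\appendix

\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Part (a) follows from the definitions and from $M_i(\lmax)=L_i(\lmax)$.

For (b), if $L_i(\lambda)\le M_i(\lambda)$, then $\Lt_i(\lambda)=M_i(\lambda)$.
Otherwise the loss is rounded up with probability $(L_i(\lambda)-M_i(\lambda))/(B-M_i(\lambda))$, and its conditional mean is $L_i(\lambda)$.
So the conditional mean is always $\max\{L_i(\lambda),M_i(\lambda)\}$.
This equals $\max\{L_i(\lambda),L_i(\lmax)\}$ because $\inf_{u\le\lambda}L_i(u)\le L_i(\lambda)$.

For (c), note that $M_i$ inherits right-continuity from $L_i$.
If the strict inequality in~\eqref{eq:round} holds at $\lambda$, then it holds at $u_k$ for all large $k$.
If it does not, then $\Lt_i(\lambda)=M_i(\lambda)=\lim_kM_i(u_k)\le\liminf_k\Lt_i(u_k)$.
\end{proof}

The lower bounds rest on the following estimate for the supremum of a rounded loss.

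\begin{lemma}[Rise Lemma]
\label{lem:rise}
Under~\eqref{eq:safest}, for all $a\le b$,
\[
\E\Big[\sup_{[a,b]}\Lt_i\ \Big|\ L_i\Big]\le L_i(a)+\omega_i(a,b).
\]
\end{lemma}

\begin{proof}
We drop the index $i$.
By~\eqref{eq:safest}, $M(u)=\inf_{v\le u}L(v)\le L(u)$.
If $M(a)=B$, then $L(a)=B$ and there is nothing to prove.
Otherwise define $p(u)=(L(u)-M(u))/(B-M(u))$ for $u\in[a,b]$.
The supremum of $\Lt$ on $[a,b]$ is at most $M(a)$ unless $U<\sup_{[a,b]}p$.
Since $M(u)\le M(a)$, its conditional mean is at most
\[
\sup_{u\in[a,b]}\big\{M(a)+p(u)(B-M(a))\big\}\le\sup_{u\in[a,b]}\big\{M(a)+L(u)-M(u)\big\}.
\]
If $M(u)=M(a)$, the last expression in braces is $L(u)\le L(a)+\omega(a,b)$.
If not, then $M(u)=\inf_{[a,u]}L$, so $L(u)-M(u)\le\omega(a,b)$, and we conclude using $M(a)\le L(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a budget $t\le N\alpha-B$, define
\[
\tau_i(t)=\tau\big([N]\setminus\{i\},t\big),\qquad \rho=\tau([N],t),\qquad F(t)=\E\big[R(\tau_N(t))\big].
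\]
By independence, the risk of $\lhat$ is $F(N\alpha-B)$.
Since $0\le\Lt_i\le B$, comparing passable links gives
\[
\tau_i(t)\le\rho\le\tau_i(t-B).
\]
Fix $\epsilon>0$, and let $a_i=\max\{\tau_i(t)-\epsilon,\lmin\}$ and $b_i=\min\{\tau_i(t-B)+\epsilon,\lmax\}$.
Each interval $[a_i,b_i]$ contains $[\rho-\epsilon,\rho+\epsilon]\cap\Lambda$.
We claim that
\begin{equation}
\label{eq:blocked}
\sum_{i=1}^N\sup_{[a_i,b_i]}\Lt_i>t .
\end{equation}
If $\rho>\lmin$, choose $v\in[\rho,\rho+\epsilon]$ that is reachable for the scan defining $\rho$, and choose $u\in\Lambda_0\cap[\rho-\epsilon,\rho)$.
The link $[u,v]$ is not passable, since otherwise $u$ would be reachable, and~\eqref{eq:blocked} follows.
If $\rho=\lmin$, then~\eqref{eq:blocked} follows from $\Lt_i(\lmin)=L_i(\lmin)\ge\alpha$.

The pair $(a_i,b_i)$ is independent of $(L_i,U_i)$.
Taking expectations in~\eqref{eq:blocked} and using Lemma~\ref{lem:rise} and~\eqref{eq:kappa}, we get
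\[
\frac tN\le\E\big[R(a_N)+\kappa\big(R(a_N)-R(b_N)\big)\big]+\eta .
\]
Since $R$ is bounded and continuous, letting $\epsilon\to0$ yields
\begin{equation}
\label{eq:key}
\frac tN\le F(t)+\kappa\big(F(t)-F(t-B)\big)+\eta .
\end{equation}
In terms of $h(t)=t/N-F(t)-\kappa B/N-\eta$, this reads
\begin{equation}
\label{eq:contract}
h(t)\le\frac{\kappa}{1+\kappa}\,h(t-B).
\end{equation}
We have $h(t)\le0$ for $t\le0$, because $F\ge0$.
By induction, $h(t)\le0$ for all $t\le N\alpha-B$.
The case $t=N\alpha-B$ is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\Lambda=[0,3]$ and $\pi=\kappa/(1+2\kappa)<1/2$.
For each data point, draw $\xi_1,\xi_2,\xi_3$ independently, with $\xi_l$ uniform on $(l-1,l)$.
With probability $1-\pi$ the loss is the indicator of $[0,\xi_2)$ (type I).
Otherwise it is the indicator of $[0,\xi_1)\cup[\xi_2,\xi_3)$ (type II).
The risk is continuous and non-increasing, with slope $-(1-2\pi)$ on $[1,2]$ and $R(3/2)=1/2$.
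A loss rises on $[a,b]$ only if it has type II and $\xi_2\in(a,b]$.
Since $\pi/(1-2\pi)=\kappa$, condition~\eqref{eq:kappa} holds with $\eta=0$.
The losses are binary, so $\Lt_i=L_i$.

Let $k=\lfloor N/2\rfloor$ and $N\alpha_n=k+1-1/N$.
Almost surely all jump points are distinct, so the count $\sum_{i\le N}L_i(\lambda)$ moves by steps of $\pm1$ as $\lambda$ decreases.
Let $\sigma_k>\sigma_{k+1}$ be the jump points at which it first reaches $k$ and $k+1$.
Using chains with at most one jump point in each link, we see that the leave-one-out output $\tau_i$ is the jump point at which the count without $i$ first reaches $k$.

Let $I$ be the set of $k$ indices whose loss is $1$ just below $\sigma_k$.
For $i\notin I$ we have $\tau_i=\sigma_k$ and $L_i(\tau_i)=0$.
On the event $1<\sigma_{k+1}<\sigma_k<2$, let $H$ be the number of downward steps of the count between $\sigma_k$ and $\sigma_{k+1}$; otherwise let $H=0$.
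Each such step occurs at the point $\xi_2$ of a different type II index $i\in I$.
Until that step, the count without $i$ is at most $k-1$.
Hence $1<\sigma_{k+1}\le\tau_i<\xi_2$, and $L_i(\tau_i)=0$.
It follows that $\sum_iL_i(\tau_i)\le k-H$, and so
\[
N\big(\alpha_n-\E[L_N(\lhat)]\big)\ge1-1/N+\E[H].
\]

By the Glivenko--Cantelli theorem, $\sigma_k$ and $\sigma_{k+1}$ tend to $3/2$ in probability.
Likewise, the number of jump points in $(1,\sigma_k)$ tends to infinity, and the fraction of them that have type II tends to $\pi$.
Given the types and all jumps down to $\sigma_k\in(1,2)$, these points occur in uniformly random order.
Any fixed number of steps after $\sigma_k$ therefore converge in law to independent steps that equal $-1$ with probability $\pi$ and $+1$ otherwise.
The limiting walk reaches $+1$ in mean time $1/(1-2\pi)$, and by Wald's identity it takes $\pi/(1-2\pi)=\kappa$ downward steps on average.
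Fatou's lemma gives $\liminf_n\E[H]\ge\kappa$.
Theorem~\ref{thm:lower} gives the matching bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By dominated convergence, $R$ is continuous, and $\E[\omega_i(a,b)]\to0$ as $[a,b]$ shrinks to any fixed point.
Choose $v_-,v_+\in\Lambda_0$ with $\lambda^*-\delta<v_-<\lambda^*<v_+<\lambda^*+\delta$.
Then choose $\zeta>0$ with $R(v_-)\ge\alpha+\zeta$ and $R\le\alpha-3\zeta$ on $[v_+,\lmax]$.
By compactness, there is a fixed chain from $v_+$ to $\lmax$ whose links have expected rise at most $\zeta$.
By Lemma~\ref{lem:rise}, $\E[\sup\Lt_i]\le\alpha-2\zeta$ on each link.
Hoeffding's inequality shows that, outside an event of probability $\mathcal{O}(e^{-cn})$,
\[
\sum_{i=1}^N\sup\Lt_i\le N(\alpha-\zeta)\ \text{ on each link},\qquad\text{and}\qquad\sum_{i=1}^N\Lt_i(v_-)>N\alpha .
\]
In that case, every full or leave-one-out scan with budget in $[N(\alpha-\zeta),N\alpha-B]$ ends in $[v_-,v_+]$.
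Since $v_\pm$ can be arbitrarily close to $\lambda^*$, this proves that $\lhat\to\lambda^*$.

Now fix $v_\pm$ and repeat the proof of Theorem~\ref{thm:lower} for $t\in[N(\alpha-\zeta)+B,N\alpha-B]$ and small $\epsilon$.
Outside the exceptional event we have $\rho>\lmin$, so~\eqref{eq:blocked} holds, and also $[a_i,b_i]\subseteq[\lambda^*-\delta,\lambda^*+\delta]$.
Lemma~\ref{lem:rise} applies for every value of $(a_i,b_i)$, and for the exceptional values we bound the rise by $B$.
Thus~\eqref{eq:key} and~\eqref{eq:contract} hold for all these $t$ with a common $\eta=\mathcal{O}(e^{-cn})$.
Applying~\eqref{eq:contract} $\lfloor\zeta N/B\rfloor-1$ times and using $h\le B$ gives an exponentially small upper bound on $h(N\alpha-B)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
(a) Take $\Lambda=[0,2]$.
Let $L_i(2)=0$, $L_i(1)=\alpha-2/n$, and $L_i(0)\sim\mathrm{Ber}(\alpha+n^{-1/2})$, with linear interpolation in between.
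By uniform continuity, the unrounded scan crosses any closed interval on which $\sum_{i\le n}L_i<N\alpha-1$.
It therefore always ends in $[0,1]$, where the risk is at least $\alpha-2/n$.
By the central limit theorem, the event $\sum_{i\le n}L_i(0)<N\alpha-1$ has a positive limiting probability.
On this event the scan ends at $0$, where the risk is $\alpha+n^{-1/2}$.

(b) Fix such a sample.
Draw each loss, with equal probability, either uniformly from the sample or as the function that equals $\alpha$ at $\lmax$ and $1$ elsewhere.
If necessary, increase the probability of the second option, keeping it below one, until $R(\lambda)>\alpha$ for all $\lambda\ne\lmax$.
Since $R(\lmax)=\alpha$, a valid rule must return $\lmax$ almost surely under this law.
The given sample has positive probability, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Step 1: the $S^*_j$ are i.i.d.}
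Let $\G_j$ be generated by the multiset $D_j$, the data points $j+1,\dots,N$, and the $V_k$ with $k>j$.
By exchangeability, $\E[y_j\mid\G_j]=\Rloo_j$.
Since $y_j^*\in[0,1]$, it follows that $\P(S_j^*=1\mid\G_j)=\E[y_j^*\mid\G_j]=\alpha$.
The $S_k^*$ with $k>j$ are $\G_j$-measurable, so the $S_j^*$ are i.i.d.\ $\mathrm{Ber}(\alpha)$.
Moreover, $y_j^*\le y_j$ when $\Rloo_j\ge\alpha$, and $y_j^*\ge y_j$ otherwise. Hence
\begin{equation}
\label{eq:coupling}
\E\big[(S_j-S_j^*)_+\big]=\E\big[(\Rloo_j-\alpha)_+\big],\qquad
\E\big[(S_j^*-S_j)_+\big]=\E\big[(\alpha-\Rloo_j)_+\big].
\end{equation}

\emph{Step 2: the $Q_j$ stay bounded.}
The recursion is unchanged if $(Q,S,S^*)$ is replaced by $(-Q,1-S,1-S^*)$, and we use this symmetry to treat negative values.
Write $q=Q_{j-1}/w_j$ and $q'=Q_j/w_j$.
If $q\ge K$, then $q'=q-S_j^*$.
If $0\le q\le K$, then $-1\le q'\le q+1-q/K\le K$.
Consequently, if $|q|\le2K$ at the start of a block, this bound persists through the block.
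If the block is also balanced, then $|q'|\le K$ at its end.
The weight is then halved, so the next block starts with $|q|\le2K$.
By induction,
\begin{equation}
\label{eq:bounded}
\max\{|Q_{j-1}|,|Q_j|\}\le2Kw_j\qquad\text{for all }j\le J .
\end{equation}
In particular, $|Q_J|/(sw_J)\le2K/s\le\gamma$, so the procedure is well defined.

\emph{Step 3: the risk is $\alpha$.}
If $J$ ends the $b$th block, then $\P(T>J\mid J)=2^{-b}=sw_J=1-\sum_{j\le J}w_j$.
Therefore
\[
\E\big[L_N(\lex)\big]=\sum_jw_j\,\E\Big[\ind{j\le J}\Big((1-p_j)L_N\big(\A(D_{j-1})\big)+p_je_j\Big)\Big]+\E\big[\alpha sw_J-Q_J\big].
\]
The event $\{j\le J\}$ is determined by the $S_k^*$ with $k<j$.
This event, and the values of $p_j$ and $e_j$ on it, depend only on the first $j-1$ data points and the $V_k$ with $k<j$.
By exchangeability we may replace $L_N(\A(D_{j-1}))$ by $y_j$, and then, averaging over $V_j$, by $S_j$.
The recursion for $Q_j$ now gives
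\[
\E\big[L_N(\lex)\big]=\E\Big[Q_J+\sum_{j\le J}w_jS_j^*\Big]+\E\big[\alpha sw_J-Q_J\big]
=\alpha\,\E\Big[\sum_{j\le J}w_j+sw_J\Big]=\alpha .
\]
The second equality holds because $S_j^*$ has mean $\alpha$ and is independent of $\{j\le J\}$, by Step 1.

\emph{Step 4: the event $T>J$ is rare.}
Let $W$ be the number of ones among the $S_j^*$ in a given block, or the number of zeros.
Markov's inequality gives
\[
\P(W<K)\le3^K\,\E\big[3^{-W}\big]\le3^Ke^{-2\gamma s/3}\le(3/e^2)^K\le2^{-K}.
\]
A given block is thus unbalanced with probability at most $2\cdot2^{-K}$, and
\[
\P(T>J)=\E[sw_J]\le2^{-K}+\sum_{b=1}^K2^{-b}\cdot2\cdot2^{-K}\le3\cdot2^{-K}.
\]

\emph{Step 5: the algorithm is rarely overruled when $T\le J$.}
For $j\le J$, the definition of $p_j$ and~\eqref{eq:bounded} give
\begin{equation}
\label{eq:rate}
\frac{|Q_{j-1}|}{2K}\le w_jp_j\le\frac{|Q_{j-1}|}{K}.
\end{equation}
Write the recursion as
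\[
Q_j=\big[Q_{j-1}+w_jp_j(e_j-S_j^*)\big]+w_j(1-p_j)(S_j-S_j^*).
\]
By~\eqref{eq:rate}, the bracket is at most $(1-S_j^*/(2K))Q_{j-1}$ if $Q_{j-1}\ge0$, and at most $0$ if $Q_{j-1}<0$.
Hence
\[
(Q_j)_+\le\Big(1-\frac{S_j^*}{2K}\Big)(Q_{j-1})_++w_j(S_j-S_j^*)_+ .
\]
Iterating this inequality and summing, we obtain
\[
\sum_{j\le J}(Q_{j-1})_+\le\sum_lw_l(S_l-S_l^*)_+\sum_{j:\,l<j\le J}\ \prod_{l<k<j}\Big(1-\frac{S_k^*}{2K}\Big).
\]
Every block strictly between the blocks of $l$ and $j$ is balanced, so it contributes a factor of at most $e^{-1/2}$ to the product.
The inner sum is therefore at most $s(2+\sum_{b\ge1}e^{-b/2})\le3.6s$.
Also $s/K\le3.5/\gamma$, since $\gamma\le1/2$.
By~\eqref{eq:rate} and~\eqref{eq:coupling}, the probability that $T\le J$ and $\A$ is overruled in favor of $\lmax$ is
\[
\E\Big[\sum_{j\le J}w_jp_j\ind{Q_{j-1}>0}\Big]
\le\frac{3.6s}{K}\sum_lw_l\,\E\big[(\Rloo_l-\alpha)_+\big]
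\le\frac{13}{\gamma}\,\E\big[(\Rloo_T-\alpha)_+\big].
\]
By symmetry, the corresponding probability for $\lmin$ is at most $(13/\gamma)\,\E[(\alpha-\Rloo_T)_+]$.
Adding these two bounds and the bound of Step 4 proves the first statement.

For the second statement, adjoin a formal parameter $\lmin$ with loss $1$, and return $\A(D_{T-1})$ whenever the procedure selects it.
This can only lower the risk, and it removes the term for $\lmin$ from the probability bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Draw all $N$ points from the calibration law.
Call a link passable for the full scan if $\sum_{j\le N}w(X_j)\sup\Lt_j\le\alpha\sum_{j\le N}w(X_j)$.
Define the $i$th leave-one-out scan by replacing the $i$th supremum with $B$.
Its condition implies the full condition, and the two agree on links where $\sup\Lt_i=B$.
These are the only relations between the two scans that the proof of~\eqref{eq:compare} uses.
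As in~\eqref{eq:loo}, we conclude that $\sum_iw(X_i)\Lt_i(\tau_i)\le\alpha\sum_iw(X_i)$.
By a change of measure, Lemma~\ref{lem:round}(b), and symmetry, the risk under the shift is
\[
\E\big[w(X_N)L_N(\tau_N)\big]\le\frac1N\sum_{i=1}^N\E\big[w(X_i)\Lt_i(\tau_i)\big]\le\alpha\,\E[w(X_1)]=\alpha. \qedhere
\]
\end{proof}

\end{document}
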